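\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\bl}{{\boldsymbol\lambda}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\title{Poisson suspensions that are loosely Bernoulli\\ exactly up to a critical intensity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We construct an infinite rank one transformation whose Poisson suspension has zero entropy at every intensity and is loosely Bernoulli if and only if the intensity is at most $1$. Above $1$, the Kakutani class of the suspension determines the intensity.
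\end{abstract}

\section{Introduction}

This paper concerns Kakutani equivalence of Poisson suspensions of zero entropy. Two ergodic automorphisms are \emph{Kakutani equivalent} if they induce isomorphic transformations on suitable sets of positive measure. The class of the irrational rotations was characterized by J.~Feldman \cite{Fel} and A.~Katok \cite{Kat}; see also \cite{ORW}. Since only zero entropy occurs below, we reserve the name \emph{loosely Bernoulli} (LB) for the members of this class.

T.~de la Rue \cite{dlR} proved that an ergodic Gaussian system of zero entropy may or may not be LB. For Poisson suspensions, the other basic family of probabilistic origin, the available results concern entropy and rank. The suspension of an infinite rank one map has zero entropy \cite{JMRR}. A suspension of rank one would have to be rigid \cite{PR}, and certain suspensions are disjoint from all rank one systems \cite{JRR}. To our knowledge, it has not been decided whether an ergodic Poisson suspension of zero entropy can be LB, nor whether it can fail to be LB. We show that both happen over a single transformation, depending on the intensity.

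The result also bears on Cartesian powers. D.~Ornstein, D.~Rudolph and B.~Weiss \cite{ORW} found a rank one map whose square is not LB. M.~Ratner proved that the square of the horocycle flow is not LB \cite{Rat1} and that its powers are pairwise inequivalent \cite{Rat2}. Transformations with an LB square are given in \cite{Ger,Kat2,GK}. We obtain transformations with any prescribed number of LB powers.

\subsection{Statement of the main result}

Let $T$ be an automorphism of an infinite measure space $(X,\mu)$. For $\lambda>0$, let $T_\lambda$ be its Poisson suspension with intensity $\lambda\mu$ (see Section \ref{sec:poisson}). For a vector $\bl=(\lambda_1,\dots,\lambda_d)$ of positive numbers, put
\[
T_\bl:=T_{\lambda_1}\times\dots\times T_{\lambda_d},\qquad |\bl|:=\lambda_1+\dots+\lambda_d .
\]

\begin{theorem}\label{main}
There is a rank one transformation $T$ of an infinite measure space for which every $T_\bl$ is weakly mixing and has zero entropy, and:
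\begin{enumerate}
\item[(a)] $T_\bl$ is loosely Bernoulli if and only if $|\bl|\le1$;
\item[(b)] if $|\bl|>1$ and $T_{\bl'}$ is Kakutani equivalent to $T_\bl$, then $|\bl'|=|\bl|$.
\end{enumerate}
\end{theorem}

The vectors in (b) may have different lengths. Vectors of length one give a complete classification of the suspensions of $T$.

\begin{corollary}
$T_\lambda$ and $T_{\lambda'}$ are Kakutani equivalent if and only if $\max(\lambda,1)=\max(\lambda',1)$.
\end{corollary}

All these suspensions are spectrally isomorphic, since their Koopman operator is the second quantization of that of $T$. Taking $S=T_{1/d}$, we also get:

\begin{corollary}
For every $d\ge1$ there is a weakly mixing automorphism $S$ of zero entropy whose Cartesian power $S^{\times j}$ is LB exactly when $j\le d$. The powers $S^{\times j}$, $j\ge d$, are pairwise not Kakutani equivalent.
\end{corollary}

The threshold has the following source. The $n$-th tower of $T$ contains about $\lambda2^n$ particles. Over long stretches of time, each of them moves through the tower like a point under a circle rotation. Any $2^n$ of the available angles are rationally independent, so a shift of time aligns up to $2^n$ particles with those of another configuration. Any $2^n+1$ of the angles satisfy a relation, which produces a conserved quantity. We choose the spacers at random so that these quantities cannot be matched.

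Several tools come from earlier work. Random spacers are due to Ornstein \cite{Orn} and were used to bound $\bar f$ from below in \cite{ORW}. Sorting matched times by the scale at which two orbits are close goes back to \cite{Rat1}. We use the version for rank one towers developed by A.~Kanigowski and T.~de la Rue \cite{KR}, together with a form of their covering of a matching by windows. Lemma \ref{lem:powers} adapts Katok's approximations of type $(h,h+1)$ \cite{Kat2}, and Lemma \ref{lem:compare} is a form of the argument behind Ratner's invariants \cite{Rat2}.

\section{Basic definitions}

\subsection{Rank one maps}

A rank one map $T$ is built by cutting and stacking from towers $\cT_1\subset\cT_2\subset\cdots$. We number the levels of $\cT_n$ by $0,\dots,h_n-1$ and write $M_n:=\mu(\cT_n)$. Stage $n$ is described by a word
\[
\pi_n:\{0,\dots,h_{n+1}-1\}\to\{0,\dots,h_n-1\}\cup\{*\},
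\]
which is a concatenation of stars and of at least two copies of the \emph{block} $0\,1\cdots(h_n-1)$. Level $z$ of $\cT_{n+1}$ is a spacer if $\pi_n(z)=*$, and otherwise it lies in level $\pi_n(z)$ of $\cT_n$. The proportion of letters of $\pi_n$ that are not stars is therefore $M_n/M_{n+1}$. We put $\pi_n(z):=*$ for $z\ge h_{n+1}$, and
\[
\chi_n(z):=1\ \text{ if }\pi_n(z)\ne*,\qquad \chi_n(z):=-1\ \text{ if }\pi_n(z)=* .
\]
When $M_n\to\infty$, the map $T$ is a conservative ergodic automorphism of the infinite measure space $X=\bigcup_n\cT_n$, and the levels generate the $\sigma$-algebra.

\subsection{Poisson suspensions}\label{sec:poisson}

Let $\PP_\lambda$ be the law of the Poisson process on $X$ with intensity $\lambda\mu$. Its samples $\omega$ are \emph{configurations}, and their points are \emph{particles}. The suspension $T_\lambda$ moves every particle by $T$, and we write $T^t\omega$ for the configuration at time $t$. If $T$ is ergodic and $\mu$ is infinite, then $T_\lambda$ is weakly mixing (see \cite{Roy}), and hence so is every $T_\bl$.

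We view $T_\bl$ as acting on configurations with $d$ colours. Forgetting the colours is a factor map onto $T_{|\bl|}$. Let $\cP_n$ be the finite partition which records, for each colour, the occupied levels of $\cT_n$. These partitions increase and generate the $\sigma$-algebra.

Let $E_{n,N}$ be the union of the top $N$ levels of $\cT_n$ and of the preimages of its base under $T,\dots,T^N$. Then
\begin{equation}\label{eq:edge}
\mu(E_{n,N})\le 2NM_n/h_n .
\end{equation}
If $\omega$ has no particle in $E_{n,N}$, then no particle enters or leaves $\cT_n$ up to time $N$, and those inside move up one level at each step.

\subsection{Loosely Bernoulli transformations}

A \emph{matching in $[0,N)^2$} is a sequence of pairs of integers in $[0,N)$ that increases strictly in both coordinates. It is a matching of the words $u_0\cdots u_{N-1}$ and $v_0\cdots v_{N-1}$ if $u_t=v_{t'}$ for each of its pairs $(t,t')$. If $r$ is the largest size of such a matching, then $\bar f(u,v):=1-r/N$. Equivalently, $2N\bar f(u,v)$ is the least number of insertions and deletions that turn $u$ into $v$.

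Given an automorphism of a probability space and a finite partition $\cP$, let $\bar f_{\cP,N}(x,x')$ be the $\bar f$ distance between the $\cP$-names of length $N$ of $x$ and $x'$. We use the following characterization \cite{Fel,Kat,ORW}. An aperiodic ergodic automorphism is LB if and only if, for every finite $\cP$ and for independent points $x,x'$,
\begin{equation}\label{eq:LB}
\lim_{N\to\infty}\EE\,\bar f_{\cP,N}(x,x')=0 .
\end{equation}
By approximation, it suffices to check \eqref{eq:LB} along an increasing generating sequence of partitions. Moreover, $N\,\EE\bar f_{\cP,N}$ is subadditive in $N$, so the limit in \eqref{eq:LB} always exists and equals the infimum.

\section{Preliminary lemmas}

\subsection{Matching orbits of a rotation}

\begin{lemma}\label{lem:rot}
Fix a minimal rotation of a torus and a finite partition of the torus into products of arcs. For every $\eps>0$ there is $C$ such that any two names of the same length $m$ have a matching of size at least $(1-\eps)m-C$.
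\end{lemma}

\begin{proof}
Choose $\eta>0$ so that the closed $\eta$-neighbourhood $F$ of the boundaries of the atoms has measure less than $\eps$. By minimality and unique ergodicity there is $C'$ with two properties: every orbit segment of length $C'$ is $\eta$-dense, and every orbit segment of length $m$ visits $F$ at most $\eps m+C'$ times. Shift the first orbit by at most $C'$ steps so that it is $\eta$-close to the second. The names then agree whenever the second orbit is outside $F$.
\end{proof}

\subsection{A transformation all of whose powers are LB}

We use the theorem of Ferenczi \cite{Fer} that local rank one implies LB. It says that an aperiodic ergodic automorphism is LB if there is $c>0$ with the following property: for every finite partition and every $\eps>0$, some Rokhlin tower of measure at least $c$ has each of its levels inside one atom, after removal of a set of total measure at most $\eps$.

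\begin{lemma}\label{lem:powers}
There is a weakly mixing automorphism $V$ of $[0,1]$ such that $V^{\times d}$ is LB for every $d$.
\end{lemma}

\begin{proof}
Let $O_{d,j}$ be the set of automorphisms $V$ for which $V^{\times d}$ has a Rokhlin tower of measure greater than $(2d)^{-d}$ with every level inside a dyadic cube of order $j$. This set is open in the weak topology. Indeed, after a small perturbation we keep those points of the base whose orbits still run through the old levels in order.

To see that $O_{d,j}$ is dense, recall that cyclic permutations of the dyadic intervals of arbitrarily high order are dense \cite{Hal}. Regard such a permutation as a tower of height $H\ge 2^j$, and let $D$ be a large multiple of $d!\,H$. Divide the tower into $d$ equal columns. Cut the $i$-th column into $iD/H$ equal parts and stack them. Remove the top level, leaving its points fixed, and permute the remaining $iD-1$ levels cyclically. Outside a set of measure $O(1/D)$, the new map moves points between the $H$ dyadic intervals as the old one did. So the two are close when $H$ and $D$ are large.

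The numbers $iD-1$, $1\le i\le d$, are pairwise coprime. The product of the $d$ cycles is therefore a single tower for the $d$-th Cartesian power, of measure close to $d^{-d}$. Thus the new map belongs to $O_{d,j}$.

Weak mixing is generic \cite{Hal}, so some weakly mixing $V$ lies in every $O_{d,j}$. Ferenczi's theorem applies to each of its powers.
\end{proof}

\subsection{Counting names under a Kakutani equivalence}

\begin{lemma}\label{lem:compare}
Let $(Y,\nu,S)$ and $(Y',\nu',S')$ be Kakutani equivalent ergodic automorphisms, and let $(\cP'_m)$ be an increasing generating sequence of finite partitions of $Y'$. There is $\eps>0$ such that for every finite partition $\cQ$ of $Y$ there are $m$ and $\kappa>0$ for which the following holds for all large $N$.

Suppose that $\Omega\subset Y$ and $\Omega'\subset Y'$ have measure greater than $1-\eps$, and that the points of $\Omega'$ have at most $D$ distinct $\cP'_m$-names of length $\lceil\kappa N\rceil$. Then $\Omega$ contains a set of measure at least $\eps/D$ in which any two points satisfy $\bar f_{\cQ,N}<1/2$.
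\end{lemma}

\begin{proof}
Let $\Phi:A'\to A$ be an isomorphism between transformations induced by $S'$ and $S$, and put $\eps:=\frac14\min(\nu(A),\nu'(A'))$. For $y\in A'$, let $w(y)$ be the $\cQ$-name of $\Phi y$ up to, but not including, its first return to $A$. For $y\notin A'$, let $w(y)$ be the empty word. The infinite $\cQ$-name of $\Phi y$ is then $w(y)w(S'y)w(S'^2y)\cdots$. By Kac's formula, $a:=\int|w|\,d\nu'$ is positive and finite. Put $\kappa:=1/a$ and $J:=\lceil\kappa N\rceil$.

Truncate $w$ to finitely many values and approximate the result. This gives $m$ and a $\cP'_m$-measurable word-valued function $\tilde w$ with
\[
\int_{\{w\ne\tilde w\}}\bigl(|w|+|\tilde w|\bigr)\,d\nu'<a/10 .
\]
For large $N$, the ergodic theorem gives the following for $y$ in a subset of $A'$ of relative measure at least $3/4$: the $\cQ$-name of length $N$ of $\Phi y$ can be turned into $\tilde w(y)\cdots\tilde w(S'^{J-1}y)$ by at most $3N/10$ insertions and deletions.

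Keep those $y$ for which also $y\in\Omega'$ and $\Phi y\in\Omega$. They have relative measure at least $1/4$, so their image has measure at least $\eps$. Split them into at most $D$ classes according to their $\cP'_m$-name of length $J$. The images of two points of one class satisfy $\bar f_{\cQ,N}\le3/10$.
\end{proof}

\section{A proposition which implies Theorem \ref{main}}

Below, a \emph{random level} is a uniformly distributed element of $\{0,\dots,h_{n+1}-1\}$.

\begin{proposition}\label{prop}
There are a rank one map $T$, an increasing sequence of positive integers $(W_n)$, and functions $c_n:\{0,\dots,h_{n+1}-1\}\to\{0,\dots,8^n\}$, with $c_n(z)\ne0$ whenever $\pi_n(z)\ne*$, which have the following properties. We call $c_n(z)$ the \emph{class} of $z$, and we write $k=2^n$ and $W=W_{n+1}$.
\begin{enumerate}
\item[(P1)] $M_n=(1+O(2^{-n}))\,2^n$ and $8^nW_n\le h_n^{1/n}$.

\item[(P2)] Let $R=R_n:=\lfloor(1-1/n)2^{n+1}\rfloor$, and let $z_1,\dots,z_R,z'_1,\dots,z'_R$ be independent random levels. For suitable $N_n\le W$, the expected $\bar f$ distance between the vector-valued words
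\[
t\mapsto\bigl(\pi_n(z_a+t)\bigr)_{a\le R},\qquad t\mapsto\bigl(\pi_n(z'_a+t)\bigr)_{a\le R}\qquad(0\le t<N_n)
\]
tends to $0$ as $n\to\infty$.

\item[(P3)] Put $\Gamma_n(z,z'):=\bigl|\frac1W\sum_{t=0}^{W-1}\chi_n(z+t)\chi_n(z'+t)\bigr|$. For independent random levels $z,z'$,
\[
\PP\bigl(c_n(z)=c_n(z')\ne0\bigr)\le8^{-n},\qquad \EE\,\Gamma_n(z,z')\le4^{-n}.
\]

\item[(P4)] Let $z_0,\dots,z_k,z'_0,\dots,z'_k\in\{0,\dots,h_{n+1}-W\}$, with $z_0$ at distance greater than $2W$ from each of the other $2k+1$ numbers. Call $(t,t')$ a \emph{coincidence} if the classes $c_n(z'_m+t')$, $0\le m\le k$, are distinct and, for every $m$, the letters $\pi_n(z_m+t)$ and $\pi_n(z'_m+t')$ are not stars and differ by at most $2W_n$. Then every matching in $[0,W)^2$ contains at most $a_nW$ coincidences, where
\[
a_n:=2^{-n}\,4^{-(n+1)(2k+2)} .
\]
\end{enumerate}
\end{proposition}

The proposition is proved in Section \ref{sec:construction}. In the rest of this section we fix $T$ as above and deduce Theorem \ref{main}.

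\subsection{Intensity at most one}

\begin{lemma}\label{lem:low}
If $|\bl|\le1$, then $T_\bl$ is LB.
\end{lemma}

\begin{proof}
Fix $n_0$ and let $n\to\infty$. The levels of the particles of colour $i$ in $\cT_{n+1}$ can be represented as the first $\nu_i$ terms of a sequence of independent random levels, where $\nu_i$ is an independent Poisson variable of mean $\lambda_iM_{n+1}$. Put $R^{(i)}:=\lfloor(1-1/n)\lambda_i2^{n+1}\rfloor$, so that $\sum_iR^{(i)}\le R_n$. By (P1) and Chebyshev's inequality,
\[
\PP(\nu_i<R^{(i)})\to0,\qquad \EE\,(\nu_i-R^{(i)})^+=o(2^n).
\]
By \eqref{eq:edge} and (P1), with probability tending to $1$ there is no particle in $E_{n+1,N_n}$.

For a random level $z$ and any $t\ge0$, the probability that $z+t$ is a level of $\cT_{n+1}$ lying in $\cT_{n_0}$ is at most $M_{n_0}/M_{n+1}$. Hence, if we replace the configuration by the first $R^{(i)}$ terms of each sequence, its $\cP_{n_0}$-name of length $N_n$ changes in an expected proportion $o(1)$ of places. After this replacement, the name is the image of a word as in (P2) under a fixed letter-to-letter map. So $\EE\bar f_{\cP_{n_0},N_n}\to0$, which gives \eqref{eq:LB}.
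\end{proof}

\subsection{Intensity greater than one}

Fix $\lambda>1$ and consider uncoloured configurations.

\begin{definition}
For $n\ge2$, a configuration is \emph{$n$-good} if it has no particle in $E_{n,W_n}$ and the levels $(z_a)$ of its particles in $\cT_n$ satisfy:
\begin{enumerate}
\item[(G1)] there are at most $4^n$ of them, and $|z_a-z_b|>4W_n$ for $a\ne b$;
\item[(G2)] no two of them have the same non-zero class $c_{n-1}(z_a)$;
\item[(G3)] $\sum_{a\ne b}\Gamma_{n-1}(z_a,z_b)\le2^n$.
\end{enumerate}
\end{definition}

The expected numbers of particles and of ordered pairs of distinct particles in $\cT_n$ are $\lambda M_n$ and $(\lambda M_n)^2$. Also $W_n/h_n\le8^{-n}$ by (P1). Therefore \eqref{eq:edge}, (P3) and Markov's inequality give
\begin{equation}\label{eq:good}
\PP_\lambda(\omega\text{ is not $n$-good})=O(2^{-n}),
\end{equation}
with a constant depending on $\lambda$.

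Let $\omega,\omega'$ be two configurations. A particle of $\omega'$ is an \emph{$n$-partner} of a particle of $\omega$ if both lie in $\cT_n$ and their levels differ by at most $2W_n$. Let $g_n(\omega,\omega')$ be the number of particles of $\omega$ that have an $n$-partner. The next lemma passes a bound on $g_{n+1}/2^{n+1}$ down to $g_n/2^n$, provided that the bound is at least $1$.

\begin{lemma}\label{lem:window}
Let $n\ge2$, $W=W_{n+1}$ and $\gamma\ge1$. Let $\omega,\omega'$ be $(n+1)$-good, with $g_{n+1}(\omega,\omega')\le\gamma2^{n+1}$. Then every matching in $[0,W)^2$ has at most $2\gamma2^{-n/3}W$ pairs $(t,t')$ for which $T^t\omega$ is $n$-good, $T^{t'}\omega'$ is $(n+1)$-good, and
\begin{equation}\label{eq:many}
g_n(T^t\omega,T^{t'}\omega')>(\gamma+2^{-n/3})\,2^n .
\end{equation}
\end{lemma}

\begin{proof}
No particle of either configuration enters or leaves $\cT_{n+1}$ during $[0,W)$. Let $G$ be the set of particles of $\omega$ with an $(n+1)$-partner, and let $z_a$ be the level of $a\in G$. The number of particles of $G$ that are in $\cT_n$ at time $t$ equals
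\[
\tfrac12\bigl(|G|+\Sigma(t)\bigr),\qquad\text{where }\ \Sigma(t):=\sum_{a\in G}\chi_n(z_a+t).
\]
By (G3), the mean of $\Sigma(t)^2$ over $[0,W)$ is at most $|G|+2^{n+1}\le\gamma2^{n+2}$. By Chebyshev's inequality, $\Sigma(t)>2^{-n/3}2^{n+1}$ for at most $\gamma2^{-n/3}W$ values of $t$. We discard the corresponding pairs. At every other time, at most $(\gamma+2^{-n/3})2^n$ particles of $G$ are in $\cT_n$.

Consider a remaining pair $(t,t')$ with the properties in the statement. By \eqref{eq:many}, some particle outside $G$ has an $n$-partner at these times. Since $\gamma\ge1$, so do at least $k=2^n$ further particles. Choose one partner for each of these $k+1$ particles. The partners are distinct, by (G1) for $T^t\omega$. They lie in $\cT_n$, so their classes are non-zero. These classes are distinct, by (G2) for $T^{t'}\omega'$.

Let $z_0,\dots,z_k$ be the initial levels in $\cT_{n+1}$ of the $k+1$ particles, starting with the one outside $G$. Let $z'_0,\dots,z'_k$ be the initial levels of their partners. By (G1) and the definition of $G$, these numbers satisfy the hypothesis of (P4), and $(t,t')$ is a coincidence for them. By (G1) there are at most $4^{(n+1)(2k+2)}$ possible tuples. Hence (P4) bounds the number of such pairs by $2^{-n}W\le\gamma2^{-n/3}W$.
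\end{proof}

\begin{lemma}\label{lem:ball}
Let $\gamma<\lambda$ and $\eps>0$. There is $n_0$ such that for all large $n$ there is a set $\Omega_n$ with $\PP_\lambda(\Omega_n)>1-\eps$ and, for every $\omega\in\Omega_n$,
\[
\PP_\lambda\bigl\{\omega'\in\Omega_n:\ \bar f_{\cP_{n_0},W_n}(\omega,\omega')<1/2\bigr\}\le h_n^{-\gamma2^n}.
\]
\end{lemma}

\begin{proof}
Fix $\gamma_-,\gamma_+$ with $\max(1,\gamma)<\gamma_-<\gamma_+<\lambda$. Let $Z$ be the set of configurations that fail to be $m$-good for some $m\ge n_0$, or that have at most $\gamma_+2^{n_0}$ particles in $\cT_{n_0}$. By \eqref{eq:good} and (P1), we can choose $n_0\ge2$ so that
\[
\PP_\lambda(Z)<\frac{\eps}{10},\qquad \sum_{m\ge n_0}2^{-m/3}<\min\Bigl(\gamma_+-\gamma_-,\ \frac1{60\lambda}\Bigr).
\]
Let $n>n_0$ and $N:=W_n$. Let $\Omega_n$ be the set of $\omega$ with $T^t\omega\in Z$ for at most $N/10$ times $t\in[0,N)$. By Markov's inequality, $\PP_\lambda(\Omega_n)>1-\eps$.

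\medskip
\noindent\textbf{Claim.} If $\omega,\omega'\in\Omega_n$ and $\bar f_{\cP_{n_0},N}(\omega,\omega')<1/2$, then there are $t,t'\in[0,N)$ such that $T^t\omega$ is $n$-good and $g_n(T^t\omega,T^{t'}\omega')>\gamma_-2^n$.
\medskip

Take a matching of the two names with more than $N/2$ pairs. Delete the pairs $(t,t')$ with $T^t\omega\in Z$ or $T^{t'}\omega'\in Z$. The remaining matching $\Theta$ has more than $3N/10$ pairs. Put $\gamma_n:=\gamma_-$ and $\gamma_m:=\gamma_{m+1}+2^{-m/3}$ for $n_0\le m<n$, so that $1<\gamma_m<\gamma_+$. Define
\[
\Theta_m:=\bigl\{(t,t')\in\Theta:\ g_m(T^t\omega,T^{t'}\omega')\le\gamma_m2^m\bigr\}.
\]
At a pair of $\Theta$, the two configurations occupy the same levels of $\cT_{n_0}$. So every particle of $T^t\omega$ in that tower has an $n_0$-partner. There are more than $\gamma_+2^{n_0}$ such particles, and hence $\Theta_{n_0}=\emptyset$.

Fix $n_0\le m<n$ and put $W:=W_{m+1}\le N$. We cover $\Theta_{m+1}$ by windows. Take its first pair $(t,t')$ that is not yet covered, add the window $[t,t+W)\times[t',t'+W)$, and repeat. The sum $t+t'$ increases by at least $W$ from one window to the next, so there are at most $2N/W+1\le3N/W$ windows. Lemma \ref{lem:window} applies in each window, to the configurations at its corner and with $\gamma_{m+1}$ in place of $\gamma$. It gives
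\[
|\Theta_{m+1}\setminus\Theta_m|\le6\lambda2^{-m/3}N .
\]
Summing over $m$, we get $|\Theta_n|\le N/10<|\Theta|$. Any pair of $\Theta\setminus\Theta_n$ proves the Claim.

Now fix $\omega\in\Omega_n$ and $t,t'\in[0,N)$ with $T^t\omega$ $n$-good, and put $g:=\lceil\gamma_-2^n\rceil$. There are at most $4^{ng}$ ways to choose $g$ particles of $T^t\omega$ in $\cT_n$. By (G1), the sets of levels within distance $2W_n$ of the chosen particles are disjoint. Each has measure at most $5W_nM_n/h_n$, and the Poisson configuration $T^{t'}\omega'$ meets them independently. By the Claim and (P1), the probability in the lemma is at most
\[
N^2\Bigl(\frac{5\lambda\,4^nM_nW_n}{h_n}\Bigr)^{g}\le h_n^{-(\gamma_--o(1))2^n}.
\]
Since $\gamma_->\gamma$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Weak mixing was noted in Section \ref{sec:poisson}. By Lemma \ref{lem:low}, the suspensions of intensity at most $1$ are LB, so they have zero entropy. Every $T_\bl$ is a factor of a finite product of these, and therefore has zero entropy too.

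Suppose that (b) fails. After exchanging the vectors if necessary, $T_\bl$ and $T_{\bl'}$ are Kakutani equivalent with $|\bl|>\max(1,|\bl'|)$. Choose $|\bl'|<\gamma'<\gamma<|\bl|$. Let $\eps$ be given by Lemma \ref{lem:compare} for $S=T_\bl$ and $S'=T_{\bl'}$. Apply Lemma \ref{lem:ball} to the factor $T_{|\bl|}$, with these $\gamma$ and $\eps$. Pull back $\cP_{n_0}$ and $\Omega_n$ to a partition $\cQ$ and a set $\Omega$ for $T_\bl$. Let $m$ and $\kappa$ be given by Lemma \ref{lem:compare} for $\cQ$, and take $N=W_n$ with $n$ large.

Let $\Omega'$ be the set of configurations for $T_{\bl'}$ with at most $\gamma'2^n$ particles in $\cT_n$ and none in $E_{n,\lceil\kappa N\rceil}$. Its measure tends to $1$. On $\Omega'$, the $\cP_m$-name of length $\lceil\kappa N\rceil$ is determined by the levels and colours of the particles in $\cT_n$. If there are $d'$ colours, the number of such names is at most $(d'h_n+1)^{\gamma'2^n}$. Lemmas \ref{lem:compare} and \ref{lem:ball} now give
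\[
\eps\,(d'h_n+1)^{-\gamma'2^n}\le h_n^{-\gamma2^n},
\]
which is false for large $n$. This proves (b).

Lemma \ref{lem:low} is one half of (a). If $|\bl|>1$, then by (b) the system $T_\bl$ is not Kakutani equivalent to the LB system $T_1$, so it is not LB. \qed

\section{Proof of Proposition \ref{prop}}\label{sec:construction}

The words $\pi_n$ are built by induction. At stage $n$ we write
\[
h=h_n,\qquad k=2^n,\qquad K=8^n,\qquad \eps=4^{-n}/100,\qquad b=a_nK^{-(k+1)} .
\]
We assume that $h_n$ and $W_n$ are given, that $8^nW_n\le h_n^{1/n}$, and that
\begin{equation}\label{eq:delta}
(2\delta)^{b}\,(2e)^{k+3}\le e^{-1},\qquad\text{where }\ \delta:=4(k+1)K^{k^2}\,\frac{W_n}{h_n}.
\end{equation}
Condition \eqref{eq:delta} only asks that $W_n/h_n$ be smaller than a positive number depending on $n$ alone. We start with $W_1=1$ and $h_1$ large.

\subsection{Construction of the word \texorpdfstring{$\pi_n$}{pi n}}

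\paragraph{The classes.}
Let $V$ be as in Lemma \ref{lem:powers}. Choose a measurable map $q:[0,1]\to\{0,\dots,K\}$ that takes the value $0$ with probability $1/2$ and each other value with probability $1/(2K)$, and that satisfies
\begin{equation}\label{eq:slow}
\PP(q\ne q\circ V)\le\eps .
\end{equation}
To obtain it, split a tall Rokhlin tower of almost full measure into columns in these proportions, and split the remainder in the same proportions. Let $(q_i)_{i\ge0}$ be a $q$-name in which every finite word has its expected frequency.

The map $V^{\times R}$, with $R=R_n$, is LB, and $V\times V$ is ergodic. We can therefore fix $L_0$ with the following two properties.
\begin{enumerate}
\item[(V1)] Two independent names of length $L_0$ of the $R$-fold product of the process $(V,q)$ are at expected $\bar f$ distance less than $\eps$.
\item[(V2)] Put $\sigma(0)=-1$ and $\sigma(c)=1$ for $c\ne0$. For independent $y,y'\in[0,1]$,
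\[
\EE\,\Bigl|\frac1{L_0}\sum_{j<L_0}\sigma(q(V^jy))\,\sigma(q(V^jy'))\Bigr|<\eps .
\]
\end{enumerate}

\paragraph{The angles.}
Choose real numbers $\beta_0,\dots,\beta_{k-1}$ that are rationally independent together with $1$. Put $\alpha_0:=0$ and
\[
\alpha_c:=\beta_0+\beta_1c+\dots+\beta_{k-1}c^{k-1}\qquad(1\le c\le K).
\]
We take $\beta_0$ slightly less than $1/h$ and the other $\beta_i$ very small, so that
\[
\frac1{h+1}<\alpha_c<\frac1h,\qquad 1-h\alpha_c\le\eps\qquad(1\le c\le K).
\]
Vandermonde determinants give two facts.
\begin{enumerate}
\item[(A1)] The angles of at most $k$ distinct non-zero classes are rationally independent together with $1$. So they define a minimal rotation of a torus.
\item[(A2)] For distinct non-zero classes $e_0,\dots,e_k$ there are integers $w_m$ with $1\le|w_m|\le K^{k^2}$ and $\sum_{m=0}^kw_m\alpha_{e_m}=0$.
\end{enumerate}
In (A2), $w_m$ is $(-1)^m$ times the Vandermonde determinant of the $k$ classes other than $e_m$.

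\paragraph{The segments.}
Let $\ell$ be a large integer and let $p$ be a much larger one. Put
\[
h_{n+1}:=p\ell,\qquad L:=\lceil(\log p)^2\rceil,\qquad W=W_{n+1}:=L\ell,\qquad N_n:=L_0\ell .
\]
Divide $[0,h_{n+1})$ into the \emph{segments} $[i\ell,(i+1)\ell)$, $0\le i<p$, and give the $i$-th segment an \emph{offset} $r_i\in\mathbb R/\mathbb Z$. For $z=i\ell+u$ with $0\le u<\ell$, define
\[
c_n(z):=q_i,\qquad \varphi(z):=r_i+u\,\alpha_{q_i}\in\mathbb R/\mathbb Z .
\]
On a segment of class $0$, the word $\pi_n$ consists of stars. On a segment of class $c\ne0$, first write at $z$ the letter $\lfloor\{\varphi(z)\}/\alpha_c\rfloor$, where braces denote the fractional part. Since $h\alpha_c<1<(h+1)\alpha_c$, these letters run through the block $0\,1\cdots(h-1)$ repeatedly, with the letter $h$ sometimes inserted between two blocks. Replace the letters $h$, and the incomplete blocks at the two ends of the segment, by stars. This defines $\pi_n$.

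Whenever $\pi_n(z)\ne*$, we have
\begin{equation}\label{eq:phase}
\bigl\|\varphi(z)-\pi_n(z)/h\bigr\|\le1/h ,
\end{equation}
where $\|\cdot\|$ is the distance to $0$ in $\mathbb R/\mathbb Z$. A segment of class $c\ne0$ contains at least $\alpha_c\ell-2$ complete blocks. So for large $\ell$,
\begin{equation}\label{eq:stars}
\text{each segment of non-zero class contains at most $2\eps\ell$ stars.}
\end{equation}
The parameters are chosen in the order $\ell$, $p$, $(r_i)$. Properties (P1)--(P3) will hold for all offsets, and (P4) for random ones.

\subsection{Proof of (P1), (P2) and (P3)}

For a random level $i\ell+u$, the law of $(q_i,\dots,q_{i+L_0})$ converges, as $p\to\infty$, to the law of a name of the process $(V,q)$. Moreover, the probability of being within $W$ of the top of the tower tends to $0$. We use both facts without further mention.

\paragraph{Proof of (P1).}
By \eqref{eq:stars}, for large $p$ the proportion $M_n/M_{n+1}$ of letters that are not stars is within $3\eps$ of $1/2$. Hence $M_{n+1}/M_n=2(1+O(4^{-n}))$, and $M_n/2^n$ has a positive limit. Once all stages are built, we normalize $\mu$ so that this limit is $1$. This gives the first part of (P1).

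For large $\ell$ and then large $p$, we have $W_{n+1}>W_n$, $W_{n+1}\ge N_n$ and $8^{n+1}W_{n+1}\le h_{n+1}^{1/(n+1)}$. Also $W_{n+1}/h_{n+1}=L/p\to0$, so \eqref{eq:delta} holds at stage $n+1$.

\paragraph{Proof of (P2).}
Divide the time interval $[0,N_n)$ into $L_0$ \emph{slots} of length $\ell$. If $z_a$ is in segment $i_a$, then during slot $j$ the level $z_a+t$ stays in the segments $i_a+j$ and $i_a+j+1$. Give this slot the \emph{label} $(q_{i_a+j})_{a\le R}$. Call it \emph{regular} if $q_{i_a+j}=q_{i_a+j+1}$ for every $a$, and if the non-zero entries of its label are distinct and at most $k$ in number. Make the same definitions for the levels $z'_a$.

For large $p$, the probability that a given slot is not regular is at most
\[
R\eps+\frac{R^2}{K}+\PP\bigl(\mathrm{Bin}(R,1/2)>2^n\bigr)+\eps ,
\]
where the first term comes from \eqref{eq:slow}. Since $R/2\le(1-1/n)2^n$, this bound tends to $0$ as $n\to\infty$. By (V1), the two sequences of labels are at expected $\bar f$ distance at most $2\eps$. It therefore suffices to show that two regular slots with the same label carry words at $\bar f$ distance at most $2\eps$. The matchings inside matched slots can then be concatenated.

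Identify both slots with $[0,\ell)$. Cut this interval at the times, at most $2R$ in number, at which one of the $2R$ levels changes segment. The coordinates of class $0$ are stars in both words. On each piece, the other coordinates form two names for one rotation of a torus and one partition into products of arcs. The only exceptions come from incomplete blocks, which affect at most $8Rh$ times in total. The rotation is minimal by (A1).

By Lemma \ref{lem:rot}, the two words have a matching of size at least $(1-\eps)\ell-C$. There are finitely many labels, so $C$ can be taken independent of the label, of $\ell$ and of the offsets. It remains to take $\ell\ge C/\eps$.

\paragraph{Proof of (P3).}
As $p\to\infty$, the probability that $c_n(z)=c_n(z')\ne0$ tends to $1/(4K)<8^{-n}$.

By \eqref{eq:stars}, replacing $\chi_n$ by $\sigma\circ c_n$ on the tower changes $\EE\,\Gamma_n$ by at most $8\eps$. Apart from a proportion at most $L_0/L$ of the times, $[0,W)$ is a disjoint union of progressions $\{t+j\ell:0\le j<L_0\}$. By (V2), for large $p$ the average of $\sigma(c_n(z+\cdot))\,\sigma(c_n(z'+\cdot))$ over each of them has expected modulus at most $2\eps$. Hence $\EE\,\Gamma_n\le11\eps<4^{-n}$ for large $p$.

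\subsection{Proof of (P4)}

Let the offsets $r_i$ be independent and uniformly distributed. Fix $z_0,\dots,z_k,z'_0,\dots,z'_k$ as in (P4). Fix also distinct non-zero classes $e_0,\dots,e_k$, and let $w_0,\dots,w_k$ be given by (A2). We first count only the coincidences $(t,t')$ with
\begin{equation}\label{eq:classes}
c_n(z'_m+t')=e_m\qquad(0\le m\le k).
\end{equation}
Put
\[
F(t):=\sum_{m=0}^kw_m\,\varphi(z_m+t),\qquad F'(t'):=\sum_{m=0}^kw_m\,\varphi(z'_m+t').
\]
By \eqref{eq:phase}, at a coincidence we have $\|\varphi(z_m+t)-\varphi(z'_m+t')\|\le(2W_n+2)/h\le4W_n/h$ for every $m$. Therefore
\begin{equation}\label{eq:hit}
\|F(t)-F'(t')\|\le\delta .
\end{equation}

Cut the range of $t$ into at most $L+1$ intervals $I$, according to the segment containing $z_0+t$. Cut the range of $t'$ into at most $(k+1)L+1$ intervals $J$ on which none of the levels $z'_m+t'$ changes segment. Condition \eqref{eq:classes} holds either on all of $J$ or nowhere on $J$. In the first case we call $J$ \emph{admissible}. By (A2), on an admissible interval $J$ the function $F'$ has a constant value $F'_J$.

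The rectangles $I\times J$ met by a matching lie on a monotone lattice path from the first rectangle to the last. Such a path has at most $\Lambda:=(k+3)L$ rectangles, and there are at most $2^\Lambda$ paths. The intervals, their admissibility and the set of paths do not depend on the offsets. Fix a path and define
\[
\xi_I:=\frac1\ell\,\#\bigl\{t\in I:\ \|F(t)-F'_J\|\le\delta\text{ for some admissible $J$ with $I\times J$ on the path}\bigr\}.
\]
Then $0\le\xi_I\le1$. By \eqref{eq:hit}, a matching along this path contains at most $\ell\sum_I\xi_I$ coincidences satisfying \eqref{eq:classes}.

The number $z_0$ is at distance greater than $2W\ge W+\ell$ from the other $2k+1$ numbers. So the segments visited by $z_0+t$, $0\le t<W$, are visited by none of the other levels during $[0,W)$. Condition on the offsets of all remaining segments. This fixes the values $F'_J$. For $t\in I$, the value $F(t)$ is now a fixed function of $t$ plus $w_0r_I$, where $r_I$ is the offset of the segment corresponding to $I$. Since $w_0$ is a non-zero integer, $w_0r_I$ is uniformly distributed. Thus, conditionally, the variables $\xi_I$ are independent and $\sum_I\EE\,\xi_I\le2\delta\Lambda$.

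Define $\tau>0$ by $e^\tau=1/(2\delta)$. Using $\EE\,e^{\tau\xi_I}\le\exp(e^\tau\EE\,\xi_I)$, we obtain
\[
\PP\Bigl(\sum_I\xi_I>bL\Bigr)\le e^{-\tau bL}\exp\bigl(2\delta\Lambda e^\tau\bigr)=(2\delta)^{bL}e^{\Lambda}.
\]
By \eqref{eq:delta}, the sum of these probabilities over all paths is at most $e^{-L}$.

There are at most $(p\ell)^{2k+2}K^{k+1}$ choices of the levels $z_m,z'_m$ and the classes $e_m$. Since $L\ge(\log p)^2$, this number is less than $e^{L}$ for large $p$. Hence there are offsets for which $\sum_I\xi_I\le bL$ holds for all choices and all paths. With these offsets, summing over the classes shows that every matching contains at most $K^{k+1}bL\ell=a_nW$ coincidences. This proves (P4), and with it Proposition \ref{prop}. \qed

\end{document}
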